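\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{problem}{Problem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Brnr}{\mathrm{Br}_{\mathrm{nr}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}

\title{Irrational representation varieties of surface groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

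\begin{document}

\begin{abstract}
Let $S$ be a closed surface. By work of Rapinchuk, Benyash-Krivets and Chernousov, every irreducible component of $\Hom(\pi_1(S),\GL_n)$ is rational. We show that the corresponding statement for $\SL_n$ is false, even over $\CC$. If $S$ is non-orientable of genus three, then $\Hom(\pi_1(S),\SL_2)$ is unirational but not stably rational. Its unramified Brauer group is non-zero, and this happens for no other surface. We also construct connected semisimple groups for which the representation variety of the torus has a component that is not stably rational. On the other hand, we prove $\Q$-rationality for $\SL_n$ and the torus, and for $\SL_2$ and the orientable surface of genus two.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Representation varieties of surface groups}
Let $S$ be a closed connected surface and $G$ a connected reductive group. The homomorphisms from $\pi_1(S)$ to $G$ form an affine variety
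$$R(S,G)=\Hom(\pi_1(S),G).$$
It is the solution set of one equation in $G$. For the orientable surface $\Sigma_g$ of genus $g$, respectively the non-orientable surface $N_m$ of genus $m$, the equation is
$$[A_1,B_1]\cdots[A_g,B_g]=1,\qquad\text{respectively}\qquad C_1^2\cdots C_m^2=1.$$
A basic question is whether the general solution can be written in terms of free parameters, that is, whether the components of $R(S,G)$ are rational. This also matters for arithmetic. If a component is rational over a number field, then the representations in its smooth locus that are defined over a completion can be approximated by representations over the field itself.

\subsection{Previous work on rationality}
For $\GL_n$ the answer has been known for about thirty years. Rapinchuk, Benyash-Krivets and Chernousov \cite{RBC} proved that $R(\Sigma_g,\GL_n)$ is irreducible and rational over $\Q$. Benyash-Krivets and Chernousov \cite{BC} then showed that all components of $R(N_m,\GL_n)$ are rational over $\Q$.

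Both papers also treat $\SL_n$. Fixing the determinants introduces a norm equation, and the results are weaker: for $R(\Sigma_g,\SL_n)$, what \cite{RBC} obtains is irreducibility and unirationality. This leaves the following question.

\begin{problem}
Are all irreducible components of $R(S,\SL_n)$ rational, for every closed surface $S$? What happens for other connected semisimple groups?
\end{problem}

The closest recent work is by Bandman, Kunyavski\u{\i} and Skorobogatov \cite{BKS}. Answering a question from \cite{RBC}, they showed that a fiber of the commutator map $\SL_2^2\to\SL_2$ can be irrational over a field that is not algebraically closed. They also proved that $R(\Sigma_1,\SL_2)$ is rational. Popov \cite{Po} proved that the variety of commuting pairs in a reductive Lie algebra is always rational. Trace coordinates for the $\SL_2$-character variety of $N_3$ are studied in \cite{Ch}. We know of no example in the literature where a component of $R(S,G)$ is irrational over $\CC$.

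\subsection{Goal of this paper}
We answer the Problem in the negative, over $\CC$. For $\SL_2$ the counterexample is a non-orientable surface. For suitable semisimple groups it is the torus. We also prove rationality in the first orientable cases for $\SL_n$.

\subsection{Main results}
Recall that rational varieties are stably rational, and that stably rational varieties are retract rational. The unramified Brauer group $\Brnr$ of a retract rational complex variety vanishes.

\subsubsection{The group $\SL_2$}
Our main theorem combines Proposition \ref{prop:vanishing} and Theorem \ref{thm:N3}.

\begin{theorem}\label{thm:A}
Let $S$ be a closed connected surface with $\chi(S)<0$. Then $R(S,\SL_2)$ is irreducible, and its unramified Brauer group is non-zero if and only if $S=N_3$. The sixfold
$$R(N_3,\SL_2)=\{(C_1,C_2,C_3)\in\SL_2(\CC)^3\mid C_1^2C_2^2C_3^2=1\}$$
is unirational but not retract rational. In particular, it is not stably rational.
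\end{theorem}

The obstruction is that of Artin and Mumford \cite{AM}, in the valuation-theoretic form of Saltman \cite{Sa}. Taking traces maps $R(N_3,\SL_2)$ to the family of Markoff surfaces $x^2+y^2+z^2-xyz=s^2$. The Brauer class that we use was found on the smooth members of this family by Colliot-Th\'el\`ene, Wei and Xu \cite[Proposition 3.2]{CTWX}. We show that its pullback to the representation variety is non-zero, and that it is also unramified over the degenerate members.

It turns out that $R(N_3,\SL_2)$ is birational to $Y\times\A^2$, where $Y$ is the quadric surface bundle used by Hassett, Pirutka and Tschinkel \cite{HPT} to prove that rationality is not a deformation invariant (Corollary \ref{cor:HPT}). This gives a modular interpretation of their fourfold, and a second proof of irrationality.

The Brauer class also has an arithmetic consequence (Theorem \ref{thm:WA}).

\begin{theorem}
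There is a representation $\pi_1(N_3)\to\SL_2(\Q_2(i))$, lying in the smooth locus of the representation variety, which is not a limit of representations into $\SL_2(\Q(i))$.
\end{theorem}

\subsubsection{The torus}
Irrational components occur for an orientable surface as well (Theorem \ref{thm:torus}).

\begin{theorem}
For each prime $p$ there is a central quotient $G$ of a power of $\SL_p$ such that $R(\Sigma_1,G)$ has an irreducible component whose unramified Brauer group contains an element of order $p$.
\end{theorem}

\subsubsection{Rational cases}
The last result is proved in Propositions \ref{prop:genus1} and \ref{prop:genus2}. Note that $\Sigma_2$ is the orientation cover of $N_3$.

\begin{theorem}
The varieties $R(\Sigma_1,\SL_n)$, for all $n\geq2$, and $R(\Sigma_2,\SL_2)$ are rational over $\Q$.
\end{theorem}

This decides the Problem for $\SL_2$ and every surface with $\chi(S)\geq-2$; see Corollary \ref{cor:small}.

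\subsection{Open questions}
We do not decide whether $R(\Sigma_g,\SL_n)$ is rational when $g\geq2$ and $(g,n)\neq(2,2)$. Nor do we decide the case of $R(N_m,\SL_2)$ with $m\geq5$. For $\SL_2$, Lemma \ref{lem:even} and Proposition \ref{prop:quadric} reduce both questions to one explicit series of quadric bundles. By Theorem \ref{thm:A}, the Brauer group cannot obstruct their rationality.

\subsection{Structure of paper}
Section \ref{sec:prelim} collects facts on Brauer groups and $2\times2$ matrices. In Section \ref{sec:models} we describe $R(S,\SL_2)$ as a quadric bundle. Section \ref{sec:N3} treats $N_3$, and Section \ref{sec:torus} contains the examples for the torus. The rational parametrizations are given in Section \ref{sec:rational}.

\subsection{Convention}
All fields other than residue fields have characteristic zero. Varieties are complex unless another ground field is named, and representation varieties carry their reduced structure. We write $[A,B]=ABA^{-1}B^{-1}$, and $e_1,e_2,\ldots$ for standard basis vectors. We use whichever presentation of $\pi_1(S)$ is convenient, since different presentations give varieties $R(S,\SL_n)$ that are isomorphic over $\Q$.

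\section{Preliminaries}\label{sec:prelim}
The material in this section is classical. We refer to \cite{GS} and \cite{CTSk} for Brauer groups, and to \cite{Go09} for trace identities.

\subsection{Brauer groups}

\subsubsection{}
For $a,b\in K^*$, let $(a,b)\in\Br(K)$ be the class of the associated quaternion algebra. The symbol is symmetric, bimultiplicative and killed by $2$. It vanishes if and only if $b$ is a norm from $K[T]/(T^2-a)$.

Suppose that $-1$ is a square in $K$, so that $(a,a)=0$. If $a$, $b$ and $d=a+b$ are non-zero, expanding the relation $(a/d,b/d)=0$ gives
\begin{equation}\label{eq:steinberg}
(a,b)=(d,ab).
\end{equation}

We shall use Witt's theorem: if $K'$ is the function field of the conic associated with $(a,b)$, then the kernel of $\Br(K)\to\Br(K')$ is generated by $(a,b)$ \cite[Theorem 5.4.1]{GS}. If $K'/K$ is purely transcendental, the map is injective.

\subsubsection{}
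A discrete valuation $v$ on $K$ with residue field $\kappa$ of characteristic zero has a residue map $\partial_v\colon\Br(K)\to H^1(\kappa,\Q/\Z)$. If $a$ is a unit, then
$$\partial_v(a,b)=\bar a^{\,v(b)}\in\kappa^*/\kappa^{*2}.$$
For an irreducible complex variety $X$, the group $\Brnr(X)\subset\Br(\CC(X))$ is the intersection of the kernels of $\partial_v$, over all discrete valuations trivial on $\CC$. It is a stable birational invariant, and it vanishes if $X$ is retract rational \cite{Sa}, \cite{CTS}.

\subsection{Matrices of size two}

\subsubsection{}\label{sss:sqrt}
If $C\in\SL_2$ has trace $s$, then $C^2=sC-1$ and $\tr(C^2)=s^2-2$. Conversely, let $Z\in\SL_2$ and $s\neq0$ satisfy $\tr Z=s^2-2$. Then $C=(1+Z)/s$ is the unique element of $\SL_2$ with $C^2=Z$ and $\tr C=s$.

\subsubsection{}
For $A,B\in\SL_2$, put $x=\tr A$, $y=\tr B$ and $z=\tr AB$. Fricke's identity reads
\begin{equation}\label{eq:fricke}
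d:=\tr[A,B]-2=x^2+y^2+z^2-xyz-4.
\end{equation}

\begin{lemma}\label{lem:pairs}
Let $x,y,z\in K$, define $d$ by the right side of \eqref{eq:fricke}, and assume that $d(x^2-4)\neq0$. The pairs $(A,B)\in\SL_2^2$ with traces $x,y,z$ form a $\PGL_2$-torsor over $K$ under conjugation. It has a $K$-point if and only if $(d,x^2-4)=0$.
\end{lemma}
\begin{proof}
The matrix $A$ is not scalar, so it is conjugate over its field of definition to $\left(\begin{smallmatrix}0&-1\\1&x\end{smallmatrix}\right)$. Take $A$ to be this matrix, and let $L=K[A]$, an \'etale algebra of discriminant $x^2-4$. The matrix $\sigma=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ satisfies $\sigma A\sigma=A^{-1}$. The decomposition $M_2(K)=L\oplus L\sigma$ is orthogonal for the trace form, and
$$\det(\xi+\eta\sigma)=N(\xi)-N(\eta)\qquad(\xi,\eta\in L).$$

Write $B=\xi+\eta\sigma$. The conditions $\tr\xi=y$ and $\tr A\xi=z$ determine $\xi$. Diagonalizing $A$, one finds $N(\xi)=-(y^2-xyz+z^2)/(x^2-4)$. The equation $\det B=1$ therefore becomes
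$$N(\eta)=-d/(x^2-4).$$
Since $-(x^2-4)$ is a norm, this is solvable exactly when $(d,x^2-4)=0$. Conjugation by $c\in L^*$ multiplies $\eta$ by $c/\bar c$. Over an algebraic closure, the centralizer of $A$ in $\PGL_2$ thus acts simply transitively on the solutions.
\end{proof}

\subsection{Polygons}\label{ss:polygons}
Let $u_j$, $j\in\Z/m$, be vectors in the plane such that all determinants $c_j=\det(u_{j-1},u_j)$ are non-zero. We set
$$w_j=\frac{u_{j+1}}{c_{j+1}},\qquad h_j=\frac{\det(u_{j-1},u_{j+1})}{c_jc_{j+1}}.$$
Then
\begin{equation}\label{eq:frame}
\det(u_j,w_j)=1,\qquad u_{j-1}=c_j(h_ju_j-w_j).
\end{equation}
The sequences with $u_0=e_1$ form an open subset $\mathcal P_m\subset\A^{2m-2}$. The functions $c_j$ and $h_j$ are Penner's $\lambda$-lengths and horocyclic lengths \cite{Pe}. Their use for closed surfaces goes back to Kashaev \cite{Ka}.

\section{Birational models for $\SL_2$}\label{sec:models}
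In this section we abbreviate $R(S,\SL_2)$ to $R(S)$. We first discuss irreducibility, and then construct the quadric bundles.

\subsection{Irreducibility}
By \cite{RBC}, the variety $R(\Sigma_g)$ is irreducible, of dimension $4$ if $g=1$ and $6g-3$ if $g\geq2$. The components in the non-orientable case were determined in \cite{BC}. We include the argument for $\SL_2$, because we need the open subsets that appear in it.

Since $R(N_m)$ is a fiber of a morphism $\SL_2^m\to\SL_2$, each component has dimension at least $3m-3$. Each component is also stable under conjugation.

\subsubsection{}
Let $\mu_g\colon\SL_2^{2g}\to\SL_2$ be the product of $g\geq1$ commutators. We describe $R(N_{2g+1})$ by the equation $\mu_g=C^2$, and put $s=\tr C$.

\begin{lemma}\label{lem:odd}
The variety $R(N_{2g+1})$ is irreducible. Its open subset $\{s\neq0\}$ is the \'etale double cover $s^2=\tr\mu_g+2$ of the open subset $\{\tr\mu_g\neq-2\}$ of $\SL_2^{2g}$.
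\end{lemma}
\begin{proof}
The second assertion follows from \ref{sss:sqrt}. If the cover were reducible, then $\tr\mu_g+2$ would be a square in the function field of $\SL_2^{2g}$, hence the square of a regular function. But take
$$A_1=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad B_1=\begin{pmatrix}1&0\\t&1\end{pmatrix},$$
and all other matrices equal to $1$. On this line the function is $t^2+4$, which is not a square.

If $s=0$, then $\mu_g=C^2=-1$. The matrices $A_i,B_i$ do not all commute, so their common centralizer in $\mathfrak{sl}_2$ is zero. At such a point $\mu_g$ is a submersion \cite[\S3.7]{Go84}. Hence the locus $s=0$ has dimension $(6g-3)+2<6g$, and it contains no component.
\end{proof}

\subsubsection{}
We describe $R(N_{2g})$ by the equation
$$A_1B_1A_1B_1^{-1}[A_2,B_2]\cdots[A_g,B_g]=1.$$

\begin{lemma}\label{lem:even}
There is exactly one component of $R(N_{2g})$ on which $A_1$ is not identically scalar, and it is birational to $R(\Sigma_g)$. If $g\geq2$, there is no other component.
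\end{lemma}
\begin{proof}
Suppose that $e_1$ is not an eigenvector of $A_1$. Let $\sigma$ be the linear map which exchanges $e_1$ and $A_1e_1$. Then $W=\sqrt{-1}\,\sigma$ lies in $\SL_2$ and $WA_1^{-1}W^{-1}=A_1$, so that
$$[A_1,B_1W]=A_1B_1A_1B_1^{-1}.$$
Thus $B_1\mapsto B_1W$ identifies the open subsets of $R(N_{2g})$ and $R(\Sigma_g)$ on which $e_1$ is not an eigenvector of $A_1$. By conjugation invariance, every component on which $A_1$ is not identically scalar meets this open subset. This proves the first assertion.

The locus $A_1=\pm1$ has dimension $3+\dim R(\Sigma_{g-1})$. For $g\geq2$ this is less than $6g-3$.
\end{proof}

\subsection{Quadric bundles}

\begin{prop}\label{prop:quadric}
For $m\geq3$, the variety $R(N_m)$ is birational over $\Q$ to the hypersurface in $\mathcal P_m\times\A^m$ with equation
\begin{equation}\label{eq:quadric}
\sum_{j=1}^m\frac{s_j^2}{c_j}=\sum_{j=1}^m\Bigl(h_j+\frac2{c_j}\Bigr).
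\end{equation}
\end{prop}
\begin{proof}
We use the equation $C_1^2\cdots C_m^2=1$. Put $s_j=\tr C_j$ and $P_j=C_1^2\cdots C_j^2$, so that $P_0=P_m=1$. By \ref{sss:sqrt}, the open subset where all $s_j\neq0$ is the variety of tuples $(P_j,s_j)$ with $s_j\neq0$ and
$$\tr(P_{j-1}^{-1}P_j)=s_j^2-2\qquad(1\leq j\leq m).$$

Let $u_j$ be the first column of $P_j$, and restrict to the open subset where $(u_j)\in\mathcal P_m$. The second column of $P_j$ is $w_j+t_ju_j$ for a unique scalar $t_j$. Here $t_0=t_m$ is determined by $P_0=1$, whereas $t_1,\ldots,t_{m-1}$ are further coordinates. We compute
\begin{align*}
\tr(P_{j-1}^{-1}P_j)&=\det(u_{j-1},w_j+t_ju_j)+\det(u_j,w_{j-1}+t_{j-1}u_{j-1})\\
&=c_j(h_j+t_j-t_{j-1}).
\end{align*}
So the equations are $t_j-t_{j-1}=(s_j^2-2)/c_j-h_j$. They have a solution, necessarily unique, if and only if the right sides add up to zero. This is \eqref{eq:quadric}.

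We have identified a dense open subset of the hypersurface with an open subset of $R(N_m)$. The latter is dense by Lemmas \ref{lem:odd} and \ref{lem:even}.
\end{proof}

\subsubsection{}
For $m\geq4$, the dimension of the fibers forces the Brauer group to vanish.

\begin{prop}\label{prop:vanishing}
If $\chi(S)<0$ and $S\neq N_3$, then $\Brnr(R(S))=0$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:even} we may assume that $S=N_m$ with $m\geq4$. Replacing $u_1$ by $\lambda u_1$ multiplies the non-zero function $h_1$ by $\lambda^{-2}$. It multiplies each other term on the right side of \eqref{eq:quadric} by $\lambda^{-1}$ or $1$. Hence that side is non-zero, and $\CC(R(S))$ is the function field of a smooth projective quadric of dimension $m-1\geq3$ over $F=\CC(\PP^{2m-2})$.

We conclude by a standard argument. The Brauer group of such a quadric equals $\Br(F)$ \cite[\S7.2]{CTSk}, so an unramified class is the image of some $\beta\in\Br(F)$. Let $D\subset\PP^{2m-2}$ be a prime divisor with local equation $\pi$. After scaling, the quadric is defined by $q_1\perp\pi q_2$, where $q_1$ and $q_2$ are diagonal with unit coefficients at $D$, and $q_1$ has rank at least $3$. The special fiber of this model is geometrically integral. It defines a valuation with ramification index $1$ over $D$, in whose residue field $\CC(D)$ is algebraically closed. As the image of $\beta$ has no residue at this valuation, we get $\partial_D\beta=0$. By purity, $\beta\in\Br(\PP^{2m-2})=0$.
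\end{proof}

\subsubsection{}
Let $Y\subset\PP^2\times\PP^3$ be the fourfold of \cite{HPT}, defined by
$$c_2c_3s_1^2+c_1c_3s_2^2+c_1c_2s_3^2+(c_1^2+c_2^2+c_3^2-2c_1c_2-2c_1c_3-2c_2c_3)s_0^2=0.$$

\begin{cor}\label{cor:HPT}
The variety $R(N_3)$ is birational over $\Q$ to $Y\times\A^2$.
\end{cor}
\begin{proof}
For $m=3$ we have $h_j=-c_{j+2}/(c_jc_{j+1})$. Multiplying \eqref{eq:quadric} by $c_1c_2c_3$ gives the equation of $Y$ with $s_0=1$. The functions $c_1,c_2,c_3$, together with the first coordinate of $u_1$, are birational coordinates on $\mathcal P_3$. The equation is homogeneous in the first three and does not involve the fourth.
\end{proof}

\section{The non-orientable surface of genus three}\label{sec:N3}
We now write down the Brauer class in terms of traces. The proofs in this section do not rely on \cite{HPT}. Throughout,
$$R=R(N_3,\SL_2)=\{(A,B,C)\in\SL_2^3\mid[A,B]=C^2\}.$$

\subsection{The Brauer class}
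Let $x,y,z,s$ be the traces of $A,B,AB,C$. On $R$ we have $d=s^2-4$, and \eqref{eq:fricke} becomes
\begin{equation}\label{eq:conic}
y^2-xyz+z^2=s^2-x^2.
\end{equation}
Let $U\subset R$ be the open subset defined by
\begin{equation}\label{eq:U}
s(s^2-4)(x^2-4)(x^2-s^2)\neq0.
\end{equation}
It is smooth by Lemma \ref{lem:odd}.

\begin{lemma}\label{lem:relations}
Let $K$ be a field containing $\sqrt{-1}$, and let $x,s\in K$ satisfy \eqref{eq:U}. Put $d=s^2-4$. There is a point of $U(K)$ with $\tr A=x$ and $\tr C=s$ if and only if
\begin{equation}\label{eq:relations}
(d,x^2-4)=(d,x^2-s^2)=0.
\end{equation}
\end{lemma}
\begin{proof}
The left side of \eqref{eq:conic} is the norm form of $K[T]/(T^2-xT+1)$. So the equation has a solution $(y,z)\in K^2$ if and only if $(x^2-4,s^2-x^2)=0$. By \eqref{eq:steinberg},
\begin{equation}\label{eq:conicclass}
(x^2-4,s^2-x^2)=(d,x^2-4)+(d,x^2-s^2).
\end{equation}
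By Lemma \ref{lem:pairs}, a solution comes from a pair $(A,B)$ over $K$ if and only if $(d,x^2-4)=0$. The matrix $C$ is then given by \ref{sss:sqrt}.
\end{proof}

\begin{definition}
For $\rho\in U(K)$ we set
$$\alpha(\rho)=\Bigl(s^2-4,\ \frac{x-s}{x-2}\Bigr)\in\Br(K).$$
\end{definition}

\subsection{Behavior at valuations}
The next lemma serves both for geometric valuations and for primes of a number field.

\begin{lemma}\label{lem:local}
Let $K$ be complete for a discrete valuation $v$ of residue characteristic different from $2$, and assume that $\sqrt{-1}\in K$. For every $\rho\in U(K)$, the class $\alpha(\rho)$ is either zero or the symbol of two units.
\end{lemma}
\begin{proof}
By \eqref{eq:relations}, we have $\alpha(\rho)=(d,f)$ for each of the four elements
$$f=\frac{x\pm s}{x\pm2}.$$
Units congruent to $1$ are squares. If $v(s)<0$, then $d=s^2(1-4/s^2)$ is a square. If $v(s)>0$, then $d=-4(1-s^2/4)$ is a square. We may therefore assume that $s$ is a unit. If $v(x)<0$, then $f\equiv1$ is a square. So we may also assume that $v(x)\geq0$.

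Since $4$ is a unit, we can choose the sign in the denominator of $f$ so that the denominator is a unit. Two cases remain.

If $v(d)>0$, then $s\equiv\pm2$. For a suitable sign, the numerator of $f$ is congruent to the denominator. Then $f$ is a square.

If $v(d)=0$, we use that $2s$ is a unit. For a suitable sign the numerator is a unit, and then both $d$ and $f$ are units.
\end{proof}

\subsection{Irrationality}

\begin{theorem}\label{thm:N3}
The value $\alpha$ at the generic point of $R$ is a non-zero element of $\Brnr(R)$. The variety $R$ is unirational but not retract rational.
\end{theorem}
\begin{proof}
Apply Lemma \ref{lem:local} to the completion of $\CC(R)$ at a discrete valuation trivial on $\CC$. It shows that $\alpha$ has no residue there. Hence $\alpha\in\Brnr(R)$.

Let $F=\CC(x,s)$, over which $\alpha$ is defined. Let $F_1$ be the function field of the conic \eqref{eq:conic} over $F$. By Lemmas \ref{lem:pairs} and \ref{lem:odd}, we have $\CC(R)=F_1(P)$ for a $\PGL_2$-torsor $P$ over $F_1$. Let $F_2$ be the function field over $F_1$ of the conic associated with $(d,x^2-4)$. Then $P$ has an $F_2$-point, so $F_2(P)$ is purely transcendental over $F_2$.

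Suppose that $\alpha$ vanishes over $\CC(R)$. Then it vanishes over $F_2(P)$, hence over $F_2$. We apply Witt's theorem to $F_2/F_1$ and to $F_1/F$. In view of \eqref{eq:conicclass}, it follows that $\alpha$ lies in the subgroup of $\Br(F)$ generated by $(d,x^2-4)$ and $(d,x^2-s^2)$.

The residues along $x=2$ and $x=-2$ take values in $\CC(s)^*/\CC(s)^{*2}$, and they are as follows.
$$\begin{array}{c|ccc}
&(d,x^2-4)&(d,x^2-s^2)&\alpha\\ \hline
x=2&d&1&d\\
x=-2&d&1&1
\end{array}$$
The two residues agree on the subgroup. They differ on $\alpha$, because $d=s^2-4$ is not a square in $\CC(s)$. This is a contradiction. Thus $\alpha\neq0$, and $R$ is not retract rational.

Finally, $F'=F(\sqrt d)$ is the rational field $\CC(x,\lambda)$, where $s=\lambda+\lambda^{-1}$. Over $F'$ both symbols in \eqref{eq:relations} vanish. So the conic \eqref{eq:conic} is rational over $F'$, and $P$ is trivial over $F_1F'$. Therefore $\CC(R)(\sqrt d)$ is purely transcendental over $\CC$, and $R$ is unirational.
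\end{proof}

\subsection{Weak approximation}
Let $k=\Q(i)$, and let $k_2=\Q_2(i)$ be its completion at the unique prime above $2$. We normalize the valuation by $v(1+i)=1$.

\begin{theorem}\label{thm:WA}
There is a point $\rho_0\in U(k_2)$ with $\tr A=i$ and $\tr C=1$. No such point lies in the closure of $R(k)$ in $R(k_2)$.
\end{theorem}
\begin{proof}
For $s=1$ we have $d=-3$, and $k_2(\sqrt{-3})$ is the unramified quadratic extension of $k_2$. Thus $(d,f)=0$ if and only if $v(f)$ is even. For $x=i$ we find
$$v(x^2-4)=0,\qquad v(x^2-s^2)=2,\qquad v\Bigl(\frac{x-s}{x-2}\Bigr)=1.$$
By Lemma \ref{lem:relations} the point $\rho_0$ exists, and $\alpha(\rho_0)\neq0$. Since squares are open in $k_2^*$, the class $\alpha$ is defined and non-zero on a neighborhood of $\rho_0$ in $R(k_2)$.

Now let $\rho\in U(k)$. At a prime of odd residue characteristic the symbol of two units vanishes, so $\alpha(\rho)$ vanishes there by Lemma \ref{lem:local}. The infinite place is complex. By Hilbert reciprocity, $\alpha(\rho)$ also vanishes over $k_2$. Hence the neighborhood contains no point of $R(k)$.
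\end{proof}

\section{Commuting pairs in semisimple groups}\label{sec:torus}
The components in this section are orbits of almost commuting pairs of rank zero, in the terminology of \cite{BFM}. We arrange for the stabilizer to be a $p$-group of the type used by Saltman \cite{Sa} and Bogomolov \cite{Bo} for Noether's problem.

\subsection{Preliminaries}

\subsubsection{}
We use the following theorem of Bogomolov \cite{Bo}; see also \cite{CTS}. Let $W$ be a faithful complex representation of a finite group $H$. Then $\Brnr(W/H)$ is isomorphic to the group $B_0(H)$ of classes in $H^2(H,\CC^*)$ which vanish on every abelian subgroup.

\subsubsection{}
Fix a prime $p$. On $\F_p^6$ consider the function $Q=x_1x_2+x_3x_4+x_5x_6$, and let $I\subset\F_p^6$ be its zero set. Let $V$ be the space of affine linear functions on $\F_p^6$. Restriction to $I$ is injective on $V$, since $I$ contains $0,e_1,\ldots,e_6$.

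\begin{lemma}\label{lem:Q}
Let $u,v,u',v'\in V$. If $f=uv'-u'v$ vanishes on $I$, then it vanishes on all of $\F_p^6$.
\end{lemma}
\begin{proof}
The function $f$ has degree at most $2$ and vanishes on the coordinate axes. Hence $f=\sum_{i<j}a_{ij}x_ix_j$ as a function. Evaluating at the points $e_i+e_j$ that lie in $I$, we see that only $a_{12},a_{34},a_{56}$ can be non-zero. The points $(1,1,1,-1,0,0)$ and $(1,1,0,0,1,-1)$ of $I$ show that these three coefficients are equal. So $f=aQ$ for some $a\in\F_p$.

The linear parts of $u,v,u',v'$ have a common zero $\xi\neq0$, and $f$ is invariant under translation by $\xi$. The function $Q$ is not invariant, because its polar form is non-degenerate. Therefore $a=0$.
\end{proof}

\subsubsection{}
Let $\zeta$ be a primitive $p$-th root of unity. Suppose that $A,B\in\SL_p$ satisfy $[A,B]=\zeta$. Then $B$ permutes the eigenspaces of $A$ cyclically, so these are $p$ lines. It follows that $A^p$ and $B^p$ are scalar, and the determinant condition gives $A^p=B^p=(-1)^{p-1}$.

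In a basis $e,Be,\ldots,B^{p-1}e$, with $e$ an eigenvector of $A$ for a prescribed $p$-th root of $(-1)^{p-1}$, both matrices are completely determined. Hence such pairs form a single orbit under conjugation, and their centralizer in $\SL_p$ is $\mu_p$. We fix one pair $(A_0,B_0)$. Conjugation by $A_0^bB_0^{-a}$ sends it to $(\zeta^aA_0,\zeta^bB_0)$, and
\begin{equation}\label{eq:heis}
[A_0^bB_0^{-a},A_0^{b'}B_0^{-a'}]=\zeta^{ab'-a'b}.
\end{equation}

\subsection{The construction}
Let $\widetilde G=\SL_p^I$. We embed $V$ in its center by $u\mapsto(\zeta^{u(\xi)})_{\xi\in I}$, and set
$$G=\widetilde G/V.$$
A commuting pair in $G$ can be lifted to $\widetilde G$, and the commutator of the lifts defines a locally constant map $R(\Sigma_1,G)\to V$. Let $Z$ be its fiber over the constant function $1$.

\begin{theorem}\label{thm:torus}
The variety $Z$ is an irreducible component of $R(\Sigma_1,G)$, and $\Brnr(Z)$ contains an element of order $p$. In particular, $Z$ is not retract rational.
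\end{theorem}
\begin{proof}
The subset $Z$ is open and closed. It is the $\widetilde G$-orbit of the pair represented by $(A_0,B_0)$ in every factor. Hence it is an irreducible component, and $Z\cong\widetilde G/H$, where $H$ is the stabilizer. An element $h=(h_\xi)$ lies in $H$ if and only if there are $u,v\in V$ with
$$h_\xi\in\mu_p\cdot A_0^{v(\xi)}B_0^{-u(\xi)}\qquad\text{for all }\xi\in I.$$
The map $h\mapsto(u,v)$ exhibits $H$ as a central extension of $V^2$ by $\mu_p^I$.

Let $H$ act on $W=M_p(\CC)^I$ by right multiplication. The isomorphism
$$\Gm\times\SL_p\to\GL_p,\qquad(t,X)\mapsto\mathrm{diag}(t,1,\ldots,1)X,$$
commutes with right multiplication by $\SL_p$. So $W/H$ is birational to $\Gm^I\times Z$, and $\Brnr(Z)\cong B_0(H)$.

Put $\eta=e_1+e_2$, so that $Q(\eta)=1$. The formula $h\mapsto A_0^{v(\eta)}B_0^{-u(\eta)}$ defines a homomorphism $H\to\PGL_p$. Pulling back $\GL_p\to\PGL_p$ gives a central extension $\widehat H$ of $H$ by $\CC^*$. Its class $\beta\in H^2(H,\CC^*)$ is killed by $p$.

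Suppose that $h,h'\in H$ commute. By \eqref{eq:heis}, the function $uv'-u'v$ vanishes on $I$. By Lemma \ref{lem:Q} it vanishes at $\eta$, so the lifts of $h$ and $h'$ commute in $\widehat H$. The preimage of an abelian subgroup of $H$ is therefore abelian, and it splits because $\CC^*$ is divisible. Thus $\beta\in B_0(H)$.

For $i=1,2,3$, choose $h_i,h_i'\in H$ with images $(x_{2i-1},0)$ and $(0,x_{2i})$ in $V^2$. Then
$$[h_1,h_1'][h_2,h_2'][h_3,h_3']=(\zeta^{Q(\xi)})_{\xi\in I}=1.$$
The same product, formed with any lifts to $\widehat H$, equals $\zeta^{Q(\eta)}=\zeta$. Hence $\widehat H$ does not split, and $\beta\neq0$.
\end{proof}

\section{Rational parametrizations}\label{sec:rational}
The two constructions of this section are defined over $\Q$. Both varieties are geometrically irreducible by \cite{RBC}, so it is enough to find a non-empty rational open subset.

\subsection{Genus one}
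For $n=2$, the following result is \cite[Proposition 3.9]{BKS}.

\begin{prop}\label{prop:genus1}
For every $n\geq2$, the variety $R(\Sigma_1,\SL_n)$ is rational over $\Q$.
\end{prop}
\begin{proof}
Consider commuting pairs $(A,B)$ for which $e_1$ is a cyclic vector of $A$. Such a pair is the same as the following data: the invertible matrix $P=(e_1,Ae_1,\ldots,A^{n-1}e_1)$, the characteristic polynomial $f(T)$ of $A$, and a polynomial $g$ of degree at most $n-1$ with $B=g(A)$. The matrix $P$ ranges over an open subset of $\A^{n^2-n}$.

On an open subset we can write
$$g=ch,\qquad f=(T+a)h+er,$$
where $h$ and $r$ are monic and coprime, of degrees $n-1$ and $n-2$, and where $ce\,h(0)\neq0$. The condition $\det A=1$ reads $f(0)=(-1)^n$, and it determines $a$. Since $n(n-1)$ is even,
$$\det B=c^n\prod_{f(\lambda)=0}h(\lambda)=c^n\prod_{h(\nu)=0}f(\nu)=c^ne^{n-1}\Delta,$$
where $\Delta=\prod_{h(\nu)=0}r(\nu)$ is the resultant of $h$ and $r$. With $t=ce$, the condition $\det B=1$ becomes $c\,t^{n-1}\Delta=1$, and it determines $c$. Hence $(P,h,r,t)$ are free coordinates on a non-empty open subset.
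\end{proof}

\subsection{Genus two}
We write $R(\Sigma_2,\SL_2)$ as the variety $[A,B]=[A',B']$. We use the classical fact that a general representation extends to the group generated by six half-turns, which arises from the hyperelliptic involution. The half-turns are obtained from J\o rgensen's Lie product $AB-BA$; see \cite{Go09}. We normalize them to have a common determinant, and we let this determinant vary.

\subsubsection{}\label{sss:lie}
Let $A\in\SL_2$, and suppose that $J$ and $AJ$ have trace zero. Taking the adjugate of $AJ$ gives $AJ=JA^{-1}$.

For $A,B\in\SL_2$, put
$$E=AB-BA=([A,B]-1)BA.$$
Then $E$, $AE$ and $BE$ have trace zero. With $d$ as in \eqref{eq:fricke}, it follows that
\begin{equation}\label{eq:E}
E^2=-\det E=d,\qquad ABE=EA^{-1}B^{-1}=[A,B]-1.
\end{equation}
If $d\neq0$, then $1,A,B$ are linearly independent. In that case $E$ spans the space of matrices $J$ with $\tr J=\tr AJ=\tr BJ=0$.

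\subsubsection{}
Let $M$ be the variety of tuples $(J_1,\ldots,J_6)$ of traceless matrices such that
$$J_1^2=\cdots=J_6^2=\delta\neq0,\qquad J_1J_2J_3=J_6J_5J_4,$$
where $\delta$ is a variable scalar. The last equation is equivalent to $J_6\cdots J_1=\delta^3$. The group $\Gm$ acts on $M$ by scaling all six matrices. We set
$$A=J_1J_2^{-1},\quad B=J_3J_2^{-1},\quad A'=J_6J_5^{-1},\quad B'=J_4J_5^{-1}.$$
These matrices lie in $\SL_2$. By \ref{sss:lie},
\begin{equation}\label{eq:theta}
J_1J_2J_3=\delta ABJ_2,\qquad(J_1J_2J_3)^2=\delta^3[A,B],
\end{equation}
and similarly for $J_6J_5J_4$. So we obtain a morphism $M\to R(\Sigma_2,\SL_2)$. Let $R'$ be the open subset $d\neq0$ of the target, and $M'$ its preimage.

\begin{lemma}\label{lem:M}
There is an equivariant isomorphism $M'\cong R'\times\Gm$.
\end{lemma}
\begin{proof}
Let $E,E'$ be the Lie products attached to a point of $R'$. By \eqref{eq:E}, the tuple
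$$\lambda\,(AE,\,E,\,BE,\,B'E',\,E',\,A'E')$$
lies in $M$ for every $\lambda\neq0$, and it maps to the given point. Conversely, every point of the fiber has $J_2=\lambda E$ and $J_5=\lambda'E'$ for some $\lambda,\lambda'\neq0$. By \eqref{eq:E} and \eqref{eq:theta}, the equation $J_1J_2J_3=J_6J_5J_4$ becomes $\delta\lambda([A,B]-1)=\delta\lambda'([A,B]-1)$. Hence $\lambda=\lambda'$.
\end{proof}

\begin{prop}\label{prop:genus2}
The variety $R(\Sigma_2,\SL_2)$ is rational over $\Q$.
\end{prop}
\begin{proof}
For a point of $M$, put $u_j=\delta^{-\lfloor j/2\rfloor}J_j\cdots J_1e_1$ for $0\leq j\leq6$. Then $u_6=u_0=e_1$, and
\begin{equation}\label{eq:J}
\begin{aligned}
J_ju_{j-1}&=u_j,&\quad J_ju_j&=\delta u_{j-1}&\qquad&(j\text{ odd}),\\
J_ju_{j-1}&=\delta u_j,&\quad J_ju_j&=u_{j-1}&&(j\text{ even}).
\end{aligned}
\end{equation}
Conversely, given $(u_j)\in\mathcal P_6$ and $\delta\neq0$, these formulas define traceless matrices $J_j$ with $J_j^2=\delta$. We determine when they form a point of $M$.

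We use the notation of Subsection \ref{ss:polygons}. By \eqref{eq:frame}, the matrix of $J_j$ from the basis $(u_{j-1},w_{j-1})$ to the basis $(u_j,w_j)$ is
$$\begin{pmatrix}1&\delta h_j\\0&-\delta\end{pmatrix}\quad(j\text{ odd}),\qquad\begin{pmatrix}\delta&h_j\\0&-1\end{pmatrix}\quad(j\text{ even}).$$
Thus $J_{2j}J_{2j-1}$ has matrix $\delta\left(\begin{smallmatrix}1&\delta h_{2j-1}-h_{2j}\\0&1\end{smallmatrix}\right)$. The condition $J_6\cdots J_1=\delta^3$ is therefore
$$\delta\,(h_1+h_3+h_5)=h_2+h_4+h_6.$$
It is linear in $\delta$. Consequently, the open subset of $\mathcal P_6$ on which both sums are non-zero is identified with an open subset $M''\subset M$.

We claim that $M''$ meets $M'$. Take
$$(u_0,\ldots,u_5)=\bigl((1,0),(0,1),(-1,1),(-2,0),(0,-1),(1,-1)\bigr).$$
Here $h_3=1/4$ and all other $h_j$ equal $1$, so $\delta=4/3$. The matrix $J_3J_2J_1$ sends $u_0$ to $-2\delta u_0$ and has determinant $-\delta^3$. Its trace is thus $-2\delta+\delta^2/2\neq0$. Its adjugate is $-J_1J_2J_3$, and taking traces in \eqref{eq:theta} gives $d=\tr(J_1J_2J_3)^2/\delta^3\neq0$. This proves the claim.

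The action of $\lambda\in\Gm$ multiplies $u_1,u_3,u_5$ by $\lambda$ and fixes $u_0,u_2,u_4$. It preserves $M'\cap M''$, and the function $c_1$ has weight one. By Lemma \ref{lem:M}, the slice $c_1=1$ of $M'\cap M''$ is isomorphic to a non-empty open subset of $R'$. As $c_1$ is the second coordinate of $u_1$, this slice is also an open subset of $\A^9$.
\end{proof}

\subsection{Surfaces of small genus}

\begin{cor}\label{cor:small}
Let $S$ be a closed connected surface with $\chi(S)\geq-2$. All irreducible components of $R(S,\SL_2)$ are rational over $\CC$ if and only if $S\neq N_3$.
\end{cor}
\begin{proof}
For the sphere and for $N_1$ the variety is finite. For $\Sigma_1$ and $\Sigma_2$ we apply Propositions \ref{prop:genus1} and \ref{prop:genus2}. Lemma \ref{lem:even} then gives the result for $N_4$, and for one component of $R(N_2,\SL_2)$. Any other component of the latter is $\{1\}\times\SL_2$ or $\{-1\}\times\SL_2$. The case of $N_3$ is Theorem \ref{thm:N3}.
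\end{proof}

\begin{thebibliography}{CTWX20}

\bibitem[AM72]{AM}
M.~Artin and D.~Mumford. Some elementary examples of unirational varieties which are not rational. \emph{Proc. London Math. Soc. (3)} \textbf{25}, 75--95 (1972).

\bibitem[BKS25]{BKS}
T.~Bandman, B.~Kunyavski\u{\i} and A.~N.~Skorobogatov. Birational properties of word varieties. arXiv:2504.15461.

\bibitem[BC97]{BC}
V.~V.~Benyash-Krivets and V.~I.~Chernousov. Representation varieties of the fundamental groups of non-orientable surfaces. \emph{Sb. Math.} \textbf{188}, no.~7, 997--1039 (1997).

\bibitem[Bo88]{Bo}
F.~A.~Bogomolov. The Brauer group of quotient spaces by linear group actions. \emph{Math. USSR Izv.} \textbf{30}, 455--485 (1988).

\bibitem[BFM02]{BFM}
A.~Borel, R.~Friedman and J.~W.~Morgan. Almost commuting elements in compact Lie groups. \emph{Mem. Amer. Math. Soc.} \textbf{157}, no.~747 (2002).

\bibitem[Ch26]{Ch}
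Y.~Chen. An explicit equation for the $\SL_2(\CC)$ character variety of $\mathbb{RP}^2\#\mathbb{RP}^2\#\mathbb{RP}^2$. arXiv:2611.08513.

\bibitem[CTS07]{CTS}
J.-L.~Colliot-Th\'el\`ene and J.-J.~Sansuc. The rationality problem for fields of invariants under linear algebraic groups (with special regards to the Brauer group). \emph{Algebraic groups and homogeneous spaces}, Tata Inst. Fund. Res., 113--186 (2007).

\bibitem[CTSk21]{CTSk}
J.-L.~Colliot-Th\'el\`ene and A.~N.~Skorobogatov. \emph{The Brauer--Grothendieck group}. Springer, Cham (2021).

\bibitem[CTWX20]{CTWX}
J.-L.~Colliot-Th\'el\`ene, D.~Wei and F.~Xu. Brauer--Manin obstruction for Markoff surfaces. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)} \textbf{21}, 1257--1313 (2020). arXiv:1808.01584.

\bibitem[GS06]{GS}
P.~Gille and T.~Szamuely. \emph{Central simple algebras and Galois cohomology}. Cambridge University Press (2006).

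\bibitem[Go84]{Go84}
W.~M.~Goldman. The symplectic nature of fundamental groups of surfaces. \emph{Adv. Math.} \textbf{54}, 200--225 (1984).

\bibitem[Go09]{Go09}
W.~M.~Goldman. Trace coordinates on Fricke spaces of some simple hyperbolic surfaces. \emph{Handbook of Teichm\"uller theory, Vol.~II}, Eur. Math. Soc., 611--684 (2009).

\bibitem[HPT18]{HPT}
B.~Hassett, A.~Pirutka and Yu.~Tschinkel. Stable rationality of quadric surface bundles over surfaces. \emph{Acta Math.} \textbf{220}, 341--365 (2018).

\bibitem[Ka05]{Ka}
R.~M.~Kashaev. Coordinates for the moduli space of flat $\mathrm{PSL}(2,\mathbb R)$-connections. \emph{Math. Res. Lett.} \textbf{12}, 23--36 (2005).

\bibitem[Pe87]{Pe}
R.~C.~Penner. The decorated Teichm\"uller space of punctured surfaces. \emph{Comm. Math. Phys.} \textbf{113}, 299--339 (1987).

\bibitem[Po08]{Po}
V.~L.~Popov. Irregular and singular loci of commuting varieties. \emph{Transform. Groups} \textbf{13}, 819--837 (2008).

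\bibitem[RBC96]{RBC}
A.~S.~Rapinchuk, V.~V.~Benyash-Krivetz and V.~I.~Chernousov. Representation varieties of the fundamental groups of compact orientable surfaces. \emph{Israel J. Math.} \textbf{93}, 29--71 (1996).

\bibitem[Sa84]{Sa}
D.~J.~Saltman. Noether's problem over an algebraically closed field. \emph{Invent. Math.} \textbf{77}, 71--84 (1984).

\end{thebibliography}
\end{document}
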